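\documentclass[aps,prl,twocolumn,letterpaper,amsmath,amssymb]{revtex4}

\begin{document}

\title{Limits on Top-philic Color-octet Vectors from the CMS Dijet
Angular Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A color-octet vector that couples to top quarks but not to light quarks is
usually sought in four-top-quark events, which probe masses up to about
2~TeV. We show that, if the light quarks are elementary, such a particle
also forces a minimum distortion of light-quark scattering that heavier
states cannot cancel. We compare two inequalities for this distortion with
a leading-order reinterpretation of 138~fb$^{-1}$ of CMS dijet data. If the
vector has the Yang--Mills coupling to gluons and remains pointlike up to
13~TeV, its mass exceeds 3.2~TeV, whatever the dynamics at higher energy.
In weakly coupled product-group models no such gap is needed, and the
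exclusion extends to 7.6~TeV when the largest coupling of the vector is 1.2.
\end{abstract}

\maketitle

The top quark is the least constrained of the quarks as regards new
short-range forces. A force acting on it alone appears at tree level only
when four top quarks are produced, a process so rare that it was first
observed in 2023~\cite{obs}. New particles that couple mainly to the top
quark may therefore be much lighter than those that couple to the valence
quarks of the proton.

A well-motivated example is the color-octet vector $\rho_o$ that
accompanies a composite right-handed top quark~\cite{lst}. For a coupling
$g\sim1$ to the top quark, Zhou, Whiteson and Tait used same-sign dileptons
to bound its mass by $M\gtrsim700$~GeV~\cite{zwt}. Recasts of Run~2
four-top-quark data reach roughly 2~TeV~\cite{dfm}, and CMS has limited the
coupling for masses up to 1.6~TeV~\cite{cms4t}. Boosted analyses of future
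data, so far studied for scalar octets, project a reach of
2--2.5~TeV~\cite{boost}. Electroweak precision data constrain $g/M$ at two
loops~\cite{ewpo} and matter mainly at large $g$. The 5.5~TeV limit on a
Kaluza--Klein gluon~\cite{cmstt} relies on its coupling to light quarks and
does not apply to a top-philic state.

Here we obtain stronger limits from events with no top quarks at all. Dijets
are known to constrain the gluon propagator~\cite{zpar}, whose corrections
have a definite sign~\cite{pos}. Our new results are two \emph{lower} bounds
on those corrections, Eqs.~(\ref{eq:gap}) and (\ref{eq:moose}), in terms of
the mass of a $\rho_o$ that has no coupling to light quarks. They are derived
analytically under stated hypotheses. Their conversion into mass limits uses
an approximate recast of the CMS dijet angular measurement~\cite{cmsjj}. No
simulation is used.

The CMS sample consists of events with:
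\begin{itemize}
\item two jets, with $p_T$ above 500 and 200~GeV;
\item rapidities satisfying $|y_1+y_2|/2<1.11$;
\item $\chi=e^{|y_1-y_2|}<16$;
\item dijet mass $\sqrt{\hat s}>2.4$~TeV.
\end{itemize}
The $\chi$ distribution is normalized separately in each mass bin of
Table~\ref{tab:yields}. CMS excludes the constructively interfering operator
$-(2\pi/\Lambda_{LL}^2)(\bar q_L\gamma^\mu q_L)^2$ up to
$\Lambda_{LL}=37$~TeV at 95\% confidence level.

\begin{table}
\begin{tabular}{lr@{\qquad}lr}
\hline\hline
Mass (TeV) & Events & Mass (TeV) & Events\\ \hline
2.4--3.0 & 1\,363\,868 & 4.8--5.4 & 5040\\
3.0--3.6 & 283\,202 & 5.4--6.0 & 1423\\
3.6--4.2 & 68\,232 & 6.0--7.0 & 433\\
4.2--4.8 & 17\,731 & $>7.0$ & 50\\
\hline\hline
\end{tabular}
\caption{Dijet events observed by CMS~\cite{cmsjj}.}
\label{tab:yields}
\end{table}

We begin by turning this result into a limit that can be applied to other
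models. We assume throughout that the light quarks are \emph{elementary}:
they feel the new sector only through one $SU(3)$ gauge field, which couples
to their vector color current. At lowest order in that coupling they scatter
through the propagator of this field,
\begin{equation}
\frac{g_s^2}{Q^2}+C(Q^2),\qquad
C(Q^2)=\int\frac{d\mu(s)}{s+Q^2},
\label{eq:kl}
\end{equation}
where unitarity gives $d\mu\geq0$. A narrow octet with light-quark coupling
$g_q$ contributes weight $g_q^2$ to $\mu$. Ordinary QCD loops belong to the
Standard Model prediction and are not included in $C$.

Let $\tau=-\hat t/\hat s$, so that the selection is $1/17<\tau<16/17$. The
signal is dominated by valence-quark collisions, of which a fraction
$\xi=(u^2+d^2)/(u+d)^2$ involve identical flavors. To first order in $C$, and
up to symmetrization under $\tau\to1-\tau$,
\begin{align}
\frac{d\sigma}{d\tau}&\propto W(\tau)
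\left[1+\frac{2\tau\hat s\,C(\tau\hat s)}{g_s^2}\right],\\
W(\tau)&=\frac{1+(1-\tau)^2}{\tau^2}-\frac{\xi}{3\tau(1-\tau)} .
\end{align}
The CMS benchmark operator~\cite{elp} instead adds to $W$ the terms
\begin{equation}
\frac{\xi\epsilon}{\tau(1-\tau)}+\frac34(3+\xi)\epsilon^2,\qquad
\epsilon=\frac{4\pi\hat s}{g_s^2\Lambda_{LL}^2}.
\end{equation}
We take $\xi=2/3$, corresponding to $d/u\simeq0.27$. Then $W(1/2)=4.11$, and
the integrals of $W$, $\tau W$ and $\tau^2W$ are 25.98, 3.61 and 0.740. The
mean of $\tau$ is $\bar\tau=0.139$.

Both signals are largest at $\chi=1$. We compare them through the central
excess $\delta$ of the normalized distribution, defined as the relative
change at $\tau=1/2$ minus the relative change of the integral. For the
benchmark,
\begin{equation}
\delta_{LL}=0.506\,\epsilon+0.576\,\epsilon^2 .
\end{equation}
For Eq.~(\ref{eq:kl}) we need the $W$-weighted mean of
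$h(\tau)=\tau\hat s/(s+\tau\hat s)$. The tangent to $h$ at $\bar\tau$ exceeds
$h$ by a positive multiple of $(\tau-\bar\tau)^2/(s+\tau\hat s)$. This has a
positive mean, because $W$ changes sign only once, from positive to negative,
$1/(s+\tau\hat s)$ decreases, and $\int W(\tau-\bar\tau)^2d\tau=0.24>0$. The
mean of $h$ is thus at most $h(\bar\tau)$, and
\begin{equation}
\delta\geq\frac{(1-2\bar\tau)\hat s}{g_s^2}
\int\frac{s\,d\mu(s)}{(s+\hat s/2)(s+\bar\tau\hat s)} .
\label{eq:delta}
\end{equation}

We regard a model as excluded if $\delta\geq\delta_{LL}$ at every dijet mass
up to 7~TeV, a range containing all but 50 of the events. This criterion
stands in for the CMS likelihood. It neglects antiquarks, takes
gluon-initiated events to dilute both signals equally, and assumes similar
higher-order corrections for both. As $\hat s$ falls, the bound on
$\delta/\hat s$ rises while $\delta_{LL}/\hat s$ falls, so it suffices to
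test $\sqrt{\hat s}=7$~TeV. With $g_s=1$, appropriate near 3~TeV, the
integral in Eq.~(\ref{eq:delta}) must then be less than
$(4\pi/\Lambda_{LL}^2)(0.70+0.80\,\epsilon)=0.0097$~TeV$^{-2}$. Rounding
conservatively, and using TeV units from now on, we obtain the generic limit
\begin{equation}
\int\frac{d\mu(s)}{s+32+175/s}<0.010 .
\label{eq:limit}
\end{equation}
In particular, the states heavier than any mass $m_0$ contribute less than
0.010 to $C(Q^2)$ at $Q^2=32+175/m_0^2$.

We now determine how small $C$ can be if a $\rho_o$ exists. Apart from
self-couplings, its Lagrangian is
\begin{align}
\mathcal L={}&-\tfrac14(D_\mu\rho_\nu-D_\nu\rho_\mu)^2
+\tfrac12M^2\rho_\mu^a\rho^{a\mu}\nonumber\\
&-\tfrac12\kappa g_sf^{abc}G^{a\mu\nu}\rho^b_\mu\rho^c_\nu
+g\rho^a_\mu\,\bar t\gamma^\mu T^aP_Rt .
\end{align}
The Yang--Mills value $\kappa=1$ holds at tree level for colorons and
Kaluza--Klein gluons. It is also the value for which the Compton amplitude
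does not grow with energy~\cite{fpt}. The Lagrangians of
Refs.~\cite{lst,dfm} are written with $\kappa=0$, so we keep $\kappa$ general.

With no light-quark coupling to $\rho_o$, the process
$q\bar q\to\rho_o\rho_o$ proceeds only through the $s$ channel. In terms of
the standard form factors $f_{1,2,3}(s)$, which are free of kinematic
singularities, its helicity amplitudes are~\cite{hpzh}
\begin{align}
A_{\pm\pm}&=f_1,\qquad A_{\pm0}=A_{0\pm}=\tfrac12\sqrt x\,f_3,\nonumber\\
A_{00}&=f_1+\tfrac12xH,
\end{align}
where $x=s/M^2$ and $H=f_3-f_1+(x/2-2)f_2$. The couplings to an on-shell
gluon fix
\begin{equation}
f_3(0)=1+\kappa,\qquad H(0)=\kappa .
\label{eq:norm}
\end{equation}
Form factors that are odd under $C$ or $P$, or symmetric in color, add in
quadrature and can be dropped from a lower bound.

A Weyl color triplet would contribute $g_s^4ds/(48\pi^2s)$ to $d\mu$. A pair
of real octet bosons contributes $\frac32\beta^3\sum|A|^2$ times as much,
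with $\beta^2=1-4M^2/s$. Using $2|a|^2+|b|^2\geq\frac23|a-b|^2$ for
$a=A_{\pm\pm}$ and $b=A_{00}$, we find
\begin{equation}
d\mu\geq\frac{g_s^4\beta^3}{32\pi^2}
\left[\frac{s|H|^2}{6M^4}+\frac{|f_3|^2}{M^2}\right]ds .
\label{eq:mu}
\end{equation}
For constant form factors $C$ diverges quadratically. Similar divergences
occur in electroweak loops with anomalous couplings~\cite{vdb}, and by
themselves they are not predictions~\cite{bl}. Here, however, analyticity
limits how well new physics can damp the integral. We show this with the
method that Meiman and Okubo developed for hadronic form
factors~\cite{okubo}.

Suppose that further states or strong interactions enter this channel only
above an energy $\Lambda\geq2M$. Neglecting for now loops of the weakly
coupled lighter fields, $F=H$ and $F=f_3$ are analytic outside the cut
$s\geq\Lambda^2$. We assume them to be polynomially bounded, and assume
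nothing else about the physics above $\Lambda$. The harmonic measure of the
cut, seen from $s=0$, is the probability density
\begin{equation}
\omega(s)=\frac{\Lambda}{\pi s\sqrt{s-\Lambda^2}} .
\end{equation}
Write $\langle\cdots\rangle$ for averages over $\omega$. Since $\ln|F|$ is
subharmonic, $\ln|F(0)|\leq\langle\ln|F|\rangle$. For a positive weight $w$,
Jensen's inequality then gives
\begin{equation}
\int_{\Lambda^2}^\infty\! w|F|^2ds
=\left\langle\frac{w|F|^2}{\omega}\right\rangle
\geq|F(0)|^2e^{\langle\ln(w/\omega)\rangle}.
\label{eq:szego}
\end{equation}
The substitution $s=\Lambda^2+k^2$ turns $\omega$ into a Cauchy distribution
in $k$, from which
\begin{equation}
e^{\langle\ln(s-a)\rangle}=\big(\Lambda+\sqrt{\Lambda^2-a}\big)^2,
\qquad a\leq\Lambda^2 .
\end{equation}
The geometric means of $1/\omega$, $s$, $\beta$ and $s+Q^2$ are therefore
$4\pi\Lambda^2$, $4\Lambda^2$, $b$ and $4\Lambda^2p^2$, where
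\begin{equation}
b=\frac{\Lambda+\sqrt{\Lambda^2-4M^2}}{2\Lambda},\quad
p=\frac{\Lambda+\sqrt{\Lambda^2+Q^2}}{2\Lambda}.
\end{equation}
We insert Eq.~(\ref{eq:mu}) into Eq.~(\ref{eq:kl}) and apply
Eqs.~(\ref{eq:szego}) and (\ref{eq:norm}) to each term. The region
$s\geq\Lambda^2$ alone gives our first inequality,
\begin{equation}
C(Q^2)\geq\frac{g_s^4\,b^3}{48\pi p^2}\,
\frac{\kappa^2\Lambda^2+\frac32(1+\kappa)^2M^2}{M^4}.
\label{eq:gap}
\end{equation}
At fixed $M$ and $\kappa\neq0$, making the rest of the new sector heavier
\emph{increases} the minimum effect on dijets.

Rescattering below $\Lambda$ can be restored by a standard
device~\cite{caprini}. If $F$ has a phase $\varphi(s)$ there, divide it by
\begin{equation}
\Omega(s)=\exp\left[\frac{\sqrt{\Lambda^2-s}}{\pi}\int_0^{\Lambda^2}\!
\frac{\varphi(s')\,ds'}{\sqrt{\Lambda^2-s'}\,(s'-s)}\right].
\end{equation}
This removes the cut below $\Lambda^2$ and leaves $|F|$ unchanged above it,
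so the bound is multiplied by $\Omega(0)^{-2}$. If
$\varphi\leq\varphi_0s/\Lambda^2$, that factor is at least
$e^{-4\varphi_0/\pi}$. Even $\varphi_0=0.5$ costs less than a factor of two.

Much more can be said when the completion is a weakly coupled gauge theory,
and then no gap is required. Consider any product of $SU(3)$ groups with
couplings $g_i$, broken to color by bifundamental link fields. This class
includes the deconstruction~\cite{decon} of an extra dimension with arbitrary
warping. The light quarks are charged under the factor $i=0$. The kinetic and
mass terms define
\begin{equation}
(u,v)=\sum_i\frac{u_iv_i}{g_i^2},\quad
E(u)=\sum_{i<j}f_{ij}^2(u_i-u_j)^2 .
\end{equation}
The mass eigenvectors $\psi^n$ are orthonormal, with $E(\psi^n)=M_n^2$, and a
triplet at site $i$ couples to mode $n$ with strength $\psi^n_i$. The gluon
is the constant vector $g_s$, so $(1,1)=1/g_s^2$. At tree level
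$C=\sum_n(\psi_0^n)^2/(M_n^2+Q^2)$, summed over the massive modes. Any $v$
with $(1,v)=0$ can be expanded in these modes, and the Cauchy--Schwarz
inequality gives
\begin{equation}
v_0^2\leq C(Q^2)\left[E(v)+Q^2(v,v)\right].
\label{eq:cs}
\end{equation}

Let $\psi$ be the eigenvector of $\rho_o$, so that $\psi_0=0$, and let
$g_*=\max_i|\psi_i|$ be its largest coupling. Normalization requires
$g_*\geq g_s$, and $g_*=g$ if $t_R$ sits where $\rho_o$ couples most
strongly. As in the usual proof that a ground state has no nodes, we test
with the absolute value:
\begin{equation}
v_i=|\psi_i|-m,\qquad m=g_s^2\,(1,|\psi|).
\end{equation}
Then $(1,v)=0$, $v_0=-m$ and $(v,v)=1-m^2/g_s^2$. Taking absolute values
cannot increase any difference, so $E(v)\leq M^2$. Also
$1=(\psi,\psi)\leq g_*(1,|\psi|)$, so $m\geq g_s^2/g_*$. The lower bound on
$C$ from Eq.~(\ref{eq:cs}) increases with $m$, which yields our second
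inequality,
\begin{equation}
C(Q^2)\geq\frac{g_s^4}{g_*^2M^2+(g_*^2-g_s^2)Q^2}.
\label{eq:moose}
\end{equation}
At $Q^2=0$ this is the contact interaction of an ordinary coloron with mass
$M$ and $|g_q|=g_s^2/g_*$. Decoupling $\rho_o$ from the light quarks
therefore gains nothing: the other modes restore at least the full effect,
however heavy they are. The lower bound on the $S$ parameter in Higgsless
models with localized fermions~\cite{higgsless} is similar in spirit.

As a check, take three sites with couplings $(g_1,g_0,g_1)$, equal links, and
the light quarks in the middle. The odd mode is a top-philic $\rho_o$ with
$g_*=g_1/\sqrt2$. The even massive mode has squared mass $XM^2$ and
$g_q^2=g_s^2(X-1)$, where $X=g_0^2/g_s^2=g_*^2/(g_*^2-g_s^2)$. Thus
$C=g_s^2(X-1)/(XM^2+Q^2)$, which saturates Eq.~(\ref{eq:moose}) at every
$Q^2$. That inequality is therefore optimal. For $\Lambda^2=XM^2$ and large
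$X$, Eq.~(\ref{eq:gap}) reduces to $g_0^2\leq48\pi$, which holds whenever
the model is perturbative.

Table~\ref{tab:limits} shows the masses excluded by Eq.~(\ref{eq:limit}). We
use $m_0=\Lambda$ with Eq.~(\ref{eq:gap}). With Eq.~(\ref{eq:moose}) we take
$\rho_o$ to be the lightest massive mode and use $m_0=M$. For example,
$\kappa=1$, $\Lambda=13$ and $M=3.2$ give $Q^2=33.0$, $b^3=0.818$ and
$p^2=1.096$. The right side of Eq.~(\ref{eq:gap}) is then 0.0109, which is
excluded. Equation~(\ref{eq:gap}) passes the four-top-quark reach of about
2~TeV once $\Lambda\gtrsim6$~TeV. Equation~(\ref{eq:moose}) exceeds that
reach by a factor of about three to four for the couplings shown. Neither
depends on how $\rho_o$ decays.

\begin{table}
\begin{tabular}{cc@{\qquad}cc}
\hline\hline
\multicolumn{2}{c@{\qquad}}{Any completion, $\kappa=1$} &
\multicolumn{2}{c}{Product-group models}\\
$\Lambda$ (TeV) & $M$ (TeV) & $g_*$ & $M$ (TeV)\\ \hline
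7  & $<2.2$ & 1.4 & 1.7--5.7\\
10 & $<2.8$ & 1.2 & 1.0--7.6\\
13 & $<3.2$ & 1.1 & 0.7--8.7\\
\hline\hline
\end{tabular}
\caption{Excluded masses of a top-philic $\rho_o$, from Eq.~(\ref{eq:gap})
(left) and Eq.~(\ref{eq:moose}) (right), based on our leading-order recast of
the CMS 95\% confidence limit. Ranges are rounded inward.}
\label{tab:limits}
\end{table}

The main numerical uncertainty lies in Eq.~(\ref{eq:limit}). It uses the
observed CMS limit, and CMS reports a small difference in shape between data
and prediction in several mass bins. The parton densities matter little:
removing the down quarks altogether ($\xi=1$) changes 0.010 to 0.015. If the
limit were twice as weak as we find, 3.2 and 7.6~TeV would become 2.7 and
4.7~TeV, still beyond the four-top-quark reach.

There are also cases in which we do not improve on existing limits. At
$\Lambda=13$~TeV, Eq.~(\ref{eq:gap}) gives 2.4~TeV for $\kappa=1/2$ but only
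0.9~TeV for $\kappa=0$, where four-top-quark searches remain stronger. With
our exclusion criterion, Eq.~(\ref{eq:moose}) gives no limit for
$g_*\gtrsim1.6$. Both inequalities can be evaded if the light quarks are not
elementary, for instance if they mix with heavy partners as in models with
delocalized fermions~\cite{ideal}. Neither applies to a color-singlet vector.

In summary, a color-octet vector with the Yang--Mills coupling to gluons
cannot be hidden from elementary light quarks by switching off its direct
coupling to them. The physics that keeps its pair production unitary must
also modify dijet scattering. Present data then require $M\gtrsim3$~TeV if
$\rho_o$ is the only such state within the energy range of the LHC, and
reach 6--9~TeV in product-group models with couplings near unity. A direct
experimental fit of Eq.~(\ref{eq:kl}) would remove the approximations of our
recast, and the two inequalities would apply to it unchanged.

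\end{document}
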